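\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\st}{st}

\title[Density and the interval measure property]{Positive density and the standard interval measure property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare positive density with Leth's standard interval measure (SIM) property for sets of natural numbers. Answering a question of Goldbring and Leth, we give sets of Schnirelmann density arbitrarily close to $1$ that have no SIM subset. In the other direction, we construct a SIM set that contains no three-term arithmetic progression and no translate of the pairwise sums of an infinite set, and that has at least $X\exp(-C\sqrt{\log X})$ elements below $X$ for all large $X$. Thus Roth's theorem and the $B+B+t$ theorem both fail for SIM sets. The same methods show that a translation-invariant linear system has a nonconstant solution in every SIM set exactly when sets without such solutions obey a power-saving bound.
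\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a set of natural numbers and let $J=[y,z]$ be an interval in a nonstandard extension ${}^*\N$ of $\N$. Write $g_A(J)$ for the proportion of $J$ occupied by its longest subinterval disjoint from ${}^*A$. When $J$ is infinite, one can also measure $A$ inside $J$ by
\[
\lambda_A(J)=\lambda\bigl(\st_J({}^*A\cap J)\bigr),\qquad\text{where}\quad \st_J(x)=\st\Bigl(\frac{x-y}{z-y}\Bigr)
\]
and $\lambda$ is Lebesgue measure. If $\lambda_A(J)$ is close to $1$, then $g_A(J)$ is small. Roughly speaking, $A$ has the \emph{standard interval measure property}, or is \emph{SIM}, if the converse holds and is not vacuous (see Definition \ref{def:SIM}). A set with a SIM subset is called \emph{supra-SIM}.

Our main concern is the following question of Goldbring and Leth \cite[Question 3.10]{GL}.

\begin{question}\label{q:GL}
Is every set of positive upper Banach density supra-SIM?
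\end{question}

Leth \cite{Leth} introduced SIM sets and proved for them an analogue of a theorem of Stewart and Tijdeman on difference sets of dense sets. He showed that piecewise syndetic sets are supra-SIM, and that some SIM sets have Banach density zero. Goldbring and Leth \cite{GL} took the analogy with density further. They proved that the supra-SIM sets form a partition regular class which is closed under finite embeddability, and that they satisfy the sumset theorems of Jin and Nathanson. They describe Question \ref{q:GL} as arguably the most pressing open question about this class, and show that a positive answer would follow from the case of Schnirelmann density close to $1$ \cite[Corollary 3.11]{GL}. SIM sets are the subject of a chapter of \cite{DGL}, and the theory has been extended to virtually nilpotent groups in \cite{BG}.

We show that the answer to Question \ref{q:GL} is negative. In Section \ref{sec:dense} we prove that every SIM set contains numbers whose binary expansions have ones along certain long progressions of positions. Deleting all such numbers from $\N$ leaves an explicit set which is not supra-SIM and has Schnirelmann density as close to $1$ as desired (Theorem \ref{thm:dense}).

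Since neither notion of largeness implies the other, one may ask how far their combinatorial consequences agree. Section \ref{sec:digits} gives a general construction of SIM sets, obtained by forbidding one digit at each position of a mixed radix expansion. The forbidden digits come from list-decodable codes, and they force the low digits of each element to record prescribed information about its high digits (Theorem \ref{thm:coding}).

In Section \ref{sec:patterns} we use this construction to obtain a SIM set with no three-term arithmetic progression and no subset $\{b+b'+t:b,b'\in B,\ b\neq b'\}$ with $B$ infinite (Theorem \ref{thm:Roth}). Sets of positive upper Banach density contain both configurations, by the theorems of Roth \cite{Roth} and of Kra, Moreira, Richter and Robertson \cite{KMRR}. Our set satisfies a lower bound of the same shape as Behrend's bound for arbitrary progression-free sets. We also characterize the translation-invariant linear systems that have nonconstant solutions in all SIM sets (Theorem \ref{thm:systems}). Goldbring and Leth ask as well whether every supra-SIM set contains the sum of two infinite sets. We rule out the symmetric form of that statement, but do not settle the question itself.

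\section{Dense sets without SIM subsets}\label{sec:dense}

Throughout, $\N$ contains $0$, logarithms are natural, and ${}^*\N$ is countably saturated, so that the sets $\st_J({}^*A\cap J)$ are closed. We use only transfer, overspill and internal induction, for which see \cite{DGL}. Intervals in ${}^*\N$ are always hyperfinite. An \emph{$\ell$-cell} is an interval of the form $[a\ell,(a+1)\ell)$ with $a\in{}^*\N$, and $a$ is its \emph{index}.

\begin{definition}\label{def:SIM}
A set $A\seq\N$ is \emph{SIM} if the following hold.
\begin{enumerate}
\item For every infinite interval $I$ and every real $\epsilon>0$ there is a real $\delta>0$ such that $\lambda_A(J)\geq 1-\epsilon$ for all infinite intervals $J\seq I$ with $g_A(J)\leq\delta$.
\item There is an infinite interval $I$ with $\lambda_A(I)>0$.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.6]{GL}. There a gap $[c,d]$ is given length $d-c$ rather than $d-c+1$, which does not affect the definition.

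Leth used the Lebesgue density theorem to follow a SIM set from an infinite scale down to a finite one (see \cite[Fact 2.4]{GL}). The next result refines this descent. By applying the SIM property with two different values of $\epsilon$, we can keep to a fixed grid and control a parity at every step.

\begin{proposition}\label{prop:descent}
Suppose $S\seq\N$ is SIM. Then there is $c>0$ such that, for every sufficiently large $M\in\N$, there is $l\geq1$ with the following property. For every $n\geq 1$, some interval in $\N$ of length $M^{l+n}$ contains at least $(cM)^n$ elements $x\in S$ such that
\[
\lfloor x/M^k\rfloor\text{ is odd for all }k\text{ with }l\leq k<l+n.
\]
\end{proposition}

\begin{proof}
Fix an infinite interval $I$ with $\lambda_S(I)>0$. Choose reals $\delta,\eta\in(0,1)$ such that, for infinite intervals $J\seq I$,
\[
g_S(J)\leq\delta\ \Rightarrow\ \lambda_S(J)\geq\tfrac12
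\qquad\text{and}\qquad
g_S(J)\leq\eta\ \Rightarrow\ \lambda_S(J)\geq1-\tfrac{\delta}{10}.
\]
Call a finite or infinite interval $J$ \emph{good} if $J\seq I$ and $g_S(J)\leq\delta$. This is an internal condition, and every good interval meets ${}^*S$.

Suppose that $\lambda_S(J)>0$ and $\theta>0$ is real. By the Lebesgue density theorem, $\st_J({}^*S\cap J)$ has relative measure greater than $1-\theta/2$ in some nondegenerate subinterval of $[0,1]$. Therefore
\begin{equation}\label{eq:Leb}
\text{$J$ has a subinterval $J'$ with $\st(|J'|/|J|)>0$ and $g_S(J')\leq\theta$.}
\end{equation}
Consider the set of $r\in{}^*\N$ for which some good interval $J$ with $|J|\geq r$ has no subinterval $J'$ satisfying $r|J'|\geq |J|$ and $g_S(J')\leq\eta$. This set is internal, and by \eqref{eq:Leb} it has no infinite element. By overspill, it omits some positive $R\in\N$. Set $c=1/(4R)$, and fix $M\in\N$ with $M\geq10R$.

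We claim that the following holds for every infinite $k$:
\begin{equation}\label{eq:branch}
\text{each good $M^{k+1}$-cell contains at least $cM$ good $M^k$-cells of odd index.}
\end{equation}
Indeed, such a cell has a subinterval $J'$ with $|J'|\geq M^{k+1}/R$ and $g_S(J')\leq\eta$. Let $\rho=\st(|J'|/M^k)$, so that $10\leq M/R\leq\rho\leq M$. The $M^k$-cells contained in $J'$ are consecutive and number at least $\rho-2$, so at least $(\rho-3)/2$ of them have odd index. Each $M^k$-cell in $J'$ which is not good gives an open subinterval of $[0,1]$, of length at least $\delta/\rho$, that misses $\st_{J'}({}^*S\cap J')$. These subintervals are disjoint and $\lambda_S(J')\geq1-\delta/10$, so there are at most $\rho/10$ of them. Hence the number of good cells of odd index is at least
\[
\frac{\rho-3}{2}-\frac{\rho}{10}\geq\frac{\rho}{4}\geq cM,
\]
as claimed. The set of $k$ for which \eqref{eq:branch} fails is internal and has no infinite element. So there is a positive $l\in\N$ such that \eqref{eq:branch} holds for all $k\geq l$ in ${}^*\N$.

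To start the descent, apply \eqref{eq:Leb} to $I$ and obtain an infinite $J'\seq I$ with $g_S(J')\leq\delta/(2M)$. Choose $K$ with $2M^K\leq|J'|<2M^{K+1}$. Then $K$ is infinite, $J'$ contains an $M^K$-cell, and this cell is good. By \eqref{eq:branch} and internal induction, there is a good $M^k$-cell whenever $l\leq k\leq K$.

Now fix $n\geq1$ in $\N$, take a good $M^{l+n}$-cell, and apply \eqref{eq:branch} for $k=l+n-1,\ldots,l$. We obtain at least $(cM)^n$ good $M^l$-cells, each of which lies in an $M^k$-cell of odd index for all $l\leq k<l+n$. Each of them meets ${}^*S$, and the $M^k$-cell containing $x$ has index $\lfloor x/M^k\rfloor$. The result follows by transfer.
\end{proof}

Recall that the \emph{Schnirelmann density} of $A$ is $\sigma(A)=\inf_{N\geq1}|A\cap[1,N]|/N$. It is a lower bound for the upper Banach density, so the next theorem answers Question \ref{q:GL}.

\begin{theorem}\label{thm:dense}
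For every $\epsilon>0$ there is a set $A\seq\N$ with $\sigma(A)\geq1-\epsilon$ which is not supra-SIM.
\end{theorem}

\begin{proof}
Fix $t\in\N$ with $2^{1-t}\leq\epsilon$. For $m,l\geq1$, put $n=m+l+t$, and let $G_{m,l}$ be the set of $x\in\N$ whose binary digits in the $n$ positions
\[
ml,\ m(l+1),\ \ldots,\ m(l+n-1)
\]
are all equal to $1$. Here the digit in position $j$ is the coefficient of $2^j$. Let
\[
A=\N\setminus\bigcup_{m,l\geq1}G_{m,l}.
\]

If $x\in G_{m,l}\cap[1,N]$, then changing any subset of these $n$ digits to $0$ gives an element of $[0,N]$, from which both $x$ and the subset can be recovered. Thus
\[
|G_{m,l}\cap[1,N]|\leq2^{-n}(N+1)\leq2^{1-t-m-l}N.
\]
Summing over $m$ and $l$ gives $\sigma(A)\geq1-2^{1-t}\geq1-\epsilon$.

Let $S$ be any SIM set. Choose $m$ large enough that Proposition \ref{prop:descent} applies to $M=2^m$, let $l$ be as given there, and take $n=m+l+t$. We find $x\in S$ such that $\lfloor x/2^{mk}\rfloor$ is odd for all $l\leq k<l+n$. Then $x\in G_{m,l}$, and so $S\not\seq A$.
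\end{proof}

\begin{corollary}
Let $0<\alpha\leq1$. Every set of upper Banach density at least $\alpha$ is supra-SIM if and only if $\alpha=1$.
\end{corollary}

\begin{proof}
For $\alpha<1$, use Theorem \ref{thm:dense}. A set of upper Banach density $1$ contains arbitrarily long intervals, so it is piecewise syndetic. Such sets are supra-SIM by \cite{Leth} (see \cite[Example 3.3]{GL}).
\end{proof}

\section{SIM sets with missing digits}\label{sec:digits}

\subsection{A criterion for the SIM property}

Forbidding one digit at each position produces a SIM set as soon as the bases tend to infinity. It is important for us that the forbidden digit may depend in an arbitrary way on the higher digits, and that nothing is required at the lowest position.

\begin{proposition}\label{prop:criterion}
Let $(q_k)_{k\geq0}$ be integers with $q_k\geq2$ and $q_k\to\infty$, and set $L_k=q_0\cdots q_{k-1}$. Suppose $A\seq\N$ is nonempty and, for every $k\geq1$, each $L_{k+1}$-cell that meets $A$ contains at most one $L_k$-cell disjoint from $A$. Then $A$ is SIM.
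\end{proposition}

\begin{proof}
By transfer, if $k$ is infinite and an $L_k$-cell meets ${}^*A$, then each of its points lies within $2L_{k-1}$ of an element of ${}^*A$ in the same cell. This distance is infinitesimal compared with $L_k$. In particular $\lambda_A([0,L_k))=1$, which gives condition (2) of Definition \ref{def:SIM}.

Let $J$ be any infinite interval, and choose $k$ with $L_k\leq|J|<L_{k+1}$. Then $k$ is infinite and $J$ meets at most two $L_{k+1}$-cells. In each of these, the $L_k$-cells disjoint from ${}^*A$ either fill the whole cell or are at most one in number. So there are intervals $E_1,E_2\seq J$, possibly empty and both disjoint from ${}^*A$, such that every point of $J\setminus(E_1\cup E_2)$ is within $2L_{k-1}$ of ${}^*A$. It follows that $\st_J({}^*A\cap J)$ contains $(0,1)\setminus\st_J(E_1\cup E_2)$. Hence
\[
\lambda_A(J)\geq1-2\st(g_A(J)),
\]
and condition (1) holds with $\delta=\epsilon/2$.
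\end{proof}

\subsection{Recording colors in the low digits}

Given words $u,w\in\{0,\ldots,q-1\}^n$, we say that $u$ \emph{avoids} $w$ if they differ in every coordinate. The next lemma is a crude form of the standard random coding bound for zero-error list decoding over the $q/(q-1)$ channel of Elias \cite{Elias} (see also \cite{BR}). We include the short proof.

\begin{lemma}\label{lem:code}
Let $q\geq3$, $n\geq1$ and $1\leq K\leq e^{n/(2q)}$ be integers. There are words $w_0,\ldots,w_{K-1}\in\{0,\ldots,q-1\}^n$, with $w_0=(1,\ldots,1)$, such that every word avoids $w_s$ for fewer than $2q^2$ values of $s$.
\end{lemma}

\begin{proof}
Choose the words independently and uniformly, and let $j=2q^2$. The probability that some word avoids $j$ of them is at most
\[
q^nK^j(1-1/q)^{nj}\leq q^ne^{-nj/(2q)}=(qe^{-q})^n<1.
\]
Given a successful choice, permute the symbols in each coordinate so that $w_0$ becomes $(1,\ldots,1)$.
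\end{proof}

In the construction below, the digits of a number are grouped into blocks, and each block receives a label from the block above it. The label specifies a codeword that the block must avoid. By Lemma \ref{lem:code}, the block itself then confines its label to a short list, so it is enough to pass down the position of the label in that list. This leaves room to pass down a color as well. The repeated shrinking of labels is similar in spirit to Linial's color reduction \cite{Linial}.

We regard a coloring of $\Z/N\Z$ also as a periodic coloring of $\Z$.

\begin{theorem}\label{thm:coding}
For each odd $N\geq3$, let $\chi_N$ be a coloring of $\Z/N\Z$ with $\kappa(N)$ colors, where $\kappa(N)=N^{o(1)}$. Then there are a SIM set $A$ and odd integers $N_0,N_1,\ldots\geq3$ such that the following hold, with $Q_m=N_0\cdots N_{m-1}$.
\begin{enumerate}[$(a)$]
\item If $m\geq0$, $x,y\in A$ and $x\equiv y\pmod{Q_m}$, then
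\[
\chi_{N_m}(\lfloor x/Q_m\rfloor)=\chi_{N_m}(\lfloor y/Q_m\rfloor).
\]
\item If $\log\kappa(N)=O(\sqrt{\log N})$, then there is $C>0$ such that
\[
|A\cap[0,X)|\geq X\exp(-C\sqrt{\log X})
\]
for all sufficiently large $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first choose odd integers $M_m\geq3$ and integers $n_m\geq1$, for $m\geq1$, such that $M_m\to\infty$ and
\begin{equation}\label{eq:param}
2M_m^2\,\kappa(M_m^{n_m})\leq\exp\Bigl(\frac{n_{m-1}}{2M_{m-1}}\Bigr)\qquad(m\geq2).
\end{equation}
Under the hypothesis of $(b)$, take
\begin{equation}\label{eq:special}
M_m=3^m\qquad\text{and}\qquad n_m=am9^m
\end{equation}
for a positive integer $a$. The logarithm of the left side of \eqref{eq:param} is then $O(\sqrt a\,m3^m)$, uniformly in $a$ and $m$, while that of the right side is at least $am3^m/12$. So any large $a$ will do. Otherwise, choose positive integers $\nu(3)<\nu(5)<\cdots$ such that
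\[
2q^2\kappa(q^n)\leq e^{(n-1)/(2q)}\qquad\text{for all odd $q\geq 3$ and $n\geq\nu(q)$.}
\]
This is possible since $\kappa(N)=N^{o(1)}$. Let $n_m=\nu(3)+m$, and let $M_m$ be the largest odd $q\geq3$ with $\nu(q)\leq n_m$. The sequence $(M_m)$ is nondecreasing and unbounded, and \eqref{eq:param} follows.

For $m\geq1$, put
\[
N_m=M_m^{n_m}\qquad\text{and}\qquad K_{m-1}=2M_m^2\kappa(N_m).
\]
Choose an odd $N_0\geq3$ with $N_0\geq K_0\kappa(N_0)$. Then there is an injection $\varphi_0\colon[0,K_0)\to[0,N_0)$ whose image is monochromatic for $\chi_{N_0}$.

Fix $m\geq1$, and identify each $u\in[0,N_m)$ with its word of $n_m$ digits in base $M_m$. By \eqref{eq:param} we have $K_m\leq\exp(n_m/(2M_m))$, so Lemma \ref{lem:code} provides words $w_{m,s}$ for $s<K_m$. Let
\[
\Lambda_m(u)=\{s<K_m:u\text{ avoids }w_{m,s}\}.
\]
Then $|\Lambda_m(u)|<2M_m^2$ and $0\in\Lambda_m(0)$. To each $u$ and each $s\in\Lambda_m(u)$, attach the pair
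\[
\bigl(|\Lambda_m(u)\cap[0,s)|,\ \chi_{N_m}(u)\bigr).
\]
At most $K_{m-1}$ pairs arise. Number them by distinct elements of $[0,K_{m-1})$, giving the number $0$ to the pair attached to $s=u=0$, and let $\varphi_m(s,u)$ be the number of the pair attached to $s$ and $u$. Thus $\varphi_m(0,0)=0$, and
\begin{align}
\varphi_m(s,u)=\varphi_m(s',u)\ &\Rightarrow\ s=s',\label{eq:label}\\
\varphi_m(s,u)=\varphi_m(s',u')\ &\Rightarrow\ \chi_{N_m}(u)=\chi_{N_m}(u').\label{eq:color}
\end{align}

Write each $x\in\N$ as $\sum_mx_mQ_m$ with $0\leq x_m<N_m$, and call $x_0,x_1,\ldots$ the \emph{blocks} of $x$. Define $A$ to be the set of $x$ for which there are \emph{labels} $s_m\in[0,K_m)$, for $m\geq0$, all but finitely many equal to $0$, such that $x_0=\varphi_0(s_0)$ and
\[
s_m\in\Lambda_m(x_m),\qquad s_{m-1}=\varphi_m(s_m,x_m)\qquad(m\geq1).
\]
Taking all labels to be $0$ shows that $\varphi_0(0)\in A$.

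To see that $A$ is SIM, let $(q_k)_{k\geq0}$ consist of $N_0$, then $n_1$ copies of $M_1$, then $n_2$ copies of $M_2$, and so on. Define $L_k$ as in Proposition \ref{prop:criterion}. An $L_{k+1}$-cell is obtained by prescribing the digits in all positions above $k$ for this mixed radix. Suppose $k\geq1$ and such a cell contains some $x\in A$, with labels $(s_j)$. Position $k$ belongs to a block $x_m$ with $m\geq1$. Give the digit in this position any of the $q_k-1$ values that differ from the corresponding letter of $w_{m,s_m}$. The new block $x_m$ still avoids $w_{m,s_m}$. Keep the blocks $x_j$ for $j>m$ and the labels $s_j$ for $j\geq m$. For $j=m-1,\ldots,1$ in turn, redefine $s_j=\varphi_{j+1}(s_{j+1},x_{j+1})$ and choose a block $x_j$ that avoids $w_{j,s_j}$. Lastly, put $s_0=\varphi_1(s_1,x_1)$ and $x_0=\varphi_0(s_0)$. The resulting number is in $A$. So $A$ meets at least $q_k-1$ of the $L_k$-cells in the given cell, and Proposition \ref{prop:criterion} applies.

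Part $(a)$. Let $x,y\in A$ have labels $(s_j)$ and $(s_j')$, and suppose $x_j=y_j$ for all $j<m$. We must show that $x_m$ and $y_m$ have the same color. For $m=0$ this holds by the choice of $\varphi_0$. For $m\geq1$, injectivity of $\varphi_0$ gives $s_0=s_0'$, and then \eqref{eq:label} gives $s_j=s_j'$ for $j=1,\ldots,m-1$ successively. Hence $\varphi_m(s_m,x_m)=\varphi_m(s'_m,y_m)$, and we apply \eqref{eq:color}.

Part $(b)$. Here the parameters are given by \eqref{eq:special}. Let $Q_m\leq X<Q_{m+1}$ with $m\geq2$, and choose $k$ with $L_k\leq X<L_{k+1}$, so that $q_k=M_m$. The cell $[0,L_k)$ meets $A$, and therefore
\[
|A\cap[0,X)|\geq\prod_{1\leq j<k}(q_j-1)\geq\frac{X}{N_0M_m}\exp\Bigl(-2\sum_{j=1}^m\frac{n_j}{M_j}\Bigr)\geq X\exp(-C'm3^m)
\]
for a constant $C'$. Since $\log X\geq\log N_{m-1}\geq(m-1)^29^{m-1}$, we have $m3^m\leq6\sqrt{\log X}$, and the bound follows.
\end{proof}

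\section{Progressions and sumsets in SIM sets}\label{sec:patterns}

We now apply Theorem \ref{thm:coding} to colorings that have no monochromatic solutions of a given linear system.

\begin{definition}
An \emph{invariant system} $E$ is a finite system of homogeneous linear equations with integer coefficients, not all zero, in which the coefficients of each equation sum to $0$. A solution is \emph{nonconstant} if its entries are not all equal. A subset of $\Z$ or of $\Z/N\Z$ is \emph{$E$-free} if it contains no nonconstant solution. We write $r_E(N)$ for the largest size of an $E$-free subset of $[0,N)$, and $h_E$ for the largest sum of the absolute values of the coefficients in one equation.
\end{definition}

The passage from large $E$-free sets to colorings is a standard covering argument.

\begin{lemma}\label{lem:cover}
Let $E$ be an invariant system and $N\geq2$. Then $\Z/N\Z$ has a coloring with $E$-free color classes that uses at most $1+N\log N/r_E(\lceil N/h_E\rceil)$ colors.
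\end{lemma}

\begin{proof}
Let $D$ be a largest $E$-free subset of $[0,\lceil N/h_E\rceil)$. On tuples from $D$, each linear form of $E$ has absolute value less than $N$. So $D$ remains $E$-free modulo $N$, and so do its translates. Take $\lfloor N\log N/|D|\rfloor+1$ independent uniformly random translates. Each residue is missed by all of them with probability less than $1/N$, so some choice covers $\Z/N\Z$. Color each residue by the first translate containing it.
\end{proof}

\begin{lemma}\label{lem:free}
Let $E$ be an invariant system. If all color classes of the colorings $\chi_N$ in Theorem \ref{thm:coding} are $E$-free, then so is the resulting set $A$.
\end{lemma}

\begin{proof}
Suppose $(a_1,\ldots,a_k)$ is a nonconstant solution in $A$. Let $m$ be largest such that all the $a_i$ are congruent modulo $Q_m$, and write $a_i=y_iQ_m+r$ with $0\leq r<Q_m$. By invariance, $(y_1,\ldots,y_k)$ is a solution. It is nonconstant modulo $N_m$ by the choice of $m$, and monochromatic by Theorem \ref{thm:coding}$(a)$. This is a contradiction.
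\end{proof}

\begin{fact}[Behrend \cite{Behrend}]\label{fact:Behrend}
If $E$ is the equation $x+z=2y$, then there is $C>0$ such that $r_E(N)\geq N\exp(-C\sqrt{\log N})$ for all $N\geq1$.
\end{fact}

\begin{theorem}\label{thm:Roth}
There are a SIM set $A\seq\N$ and a constant $C>0$ with the following properties.
\begin{enumerate}[$(a)$]
\item $|A\cap[0,X)|\geq X\exp(-C\sqrt{\log X})$ for all sufficiently large $X$.
\item $A$ contains no nonconstant three-term arithmetic progression.
\item There are no infinite $B\seq\N$ and $t\in\Z$ such that $b+b'+t\in A$ for all distinct $b,b'\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N\geq3$ be odd. By Fact \ref{fact:Behrend} and Lemma \ref{lem:cover}, there is a coloring $\psi_N$ of $\Z/N\Z$ with $\exp(O(\sqrt{\log N}))$ colors and no monochromatic nonconstant solution of $x+z=2y$. Define
\[
\chi_N(x)=\Bigl(\psi_N(x),\ \bigl(\psi_N(\tfrac{x-e}{2})\bigr)_{e=-4}^{4}\Bigr),
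\]
where division by $2$ takes place in $\Z/N\Z$. This coloring also has $\exp(O(\sqrt{\log N}))$ colors. Let $A$ be given by Theorem \ref{thm:coding}. Then $(a)$ holds, and $(b)$ follows from Lemma \ref{lem:free}.

Suppose $B$ and $t$ violate $(c)$. By repeated use of the pigeonhole principle, choose $b_0<b_1<\cdots$ in $B$ such that $b_i\equiv b_j\pmod{Q_i}$ whenever $i\leq j$. For each $i$, the set
\[
T_i=\{m\geq i:b_i\equiv b_m\pmod{Q_m}\}
\]
is a nonempty initial segment of $\{i,i+1,\ldots\}$. If $T_i$ and $T_j$ are both infinite, then $b_i-b_j$ is divisible by every $Q_m$, and so $i=j$. We may therefore fix $i\geq1$ such that $T_i$ is finite and $Q_i>b_0+|t|$. Let $m=\max T_i$, $b=b_{m+1}$ and $b'=b_{m+2}$. Then $b'\equiv b\pmod{Q_{m+1}}$, and
\[
b_i=b+dQ_m\qquad\text{with }d\not\equiv0\pmod{N_m}.
\]

Put
\[
u=\Bigl\lfloor\frac{b+b_0+t}{Q_m}\Bigr\rfloor\qquad\text{and}\qquad v=\Bigl\lfloor\frac{b+b'+t}{Q_m}\Bigr\rfloor.
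\]
Apply Theorem \ref{thm:coding}$(a)$ to the elements $b+b_0+t$ and $b_i+b_0+t$ of $A$, and then to $b+b'+t$ and $b_i+b'+t$. This gives
\begin{equation}\label{eq:pairs}
\chi_{N_m}(u)=\chi_{N_m}(u+d)\qquad\text{and}\qquad\chi_{N_m}(v)=\chi_{N_m}(v+d).
\end{equation}
Let $w=\lfloor b/Q_m\rfloor$. Since $Q_m>b_0+|t|$, we have $u=w+e_1$ with $-1\leq e_1\leq1$, and $v\equiv2w+e_2\pmod{N_m}$ with $-1\leq e_2\leq2$. Hence $v\equiv2u+e\pmod{N_m}$ for some integer $e$ with $|e|\leq4$. Take the first coordinate of the first equation in \eqref{eq:pairs}, and the coordinate indexed by $e$ in the second. We obtain
\[
\psi_{N_m}(u+d)=\psi_{N_m}(u)=\psi_{N_m}(u+\tfrac d2).
\]
As $d\not\equiv0\pmod{N_m}$, this contradicts the choice of $\psi_{N_m}$.
\end{proof}

\begin{remark}
The usual way to use Behrend's construction at many scales is to require each block to lie in a progression-free set, as in Shmerkin's construction of progression-free Salem sets \cite{Shmerkin}. This discards most choices at each step. In Theorem \ref{thm:Roth} only one digit is discarded at each position other than the lowest. The color of a block is recorded in the lower digits instead of being fixed in advance.
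\end{remark}

Combining Theorem \ref{thm:coding} with the count in Proposition \ref{prop:descent}, we can describe exactly which invariant systems are solvable in all supra-SIM sets.

\begin{theorem}\label{thm:systems}
For an invariant system $E$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item Every supra-SIM set contains a nonconstant solution of $E$.
\item There is $\gamma>0$ such that $r_E(N)=O(N^{1-\gamma})$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$: Suppose $S$ is an $E$-free SIM set. Let $c$ be as in Proposition \ref{prop:descent}, choose $M$ large enough that the proposition applies and $cM>M^{1-\gamma}$, and let $l$ be as given there. Since translates of $E$-free sets are $E$-free,
\[
(cM)^n\leq r_E(M^{l+n})=O(M^{(1-\gamma)n})
\]
as $n\to\infty$, which is impossible.

$(i)\Rightarrow(ii)$: We use the familiar digit construction (see \cite{Ruzsa}). Let $N\geq 2$, and let $D\seq[0,N)$ be $E$-free, so that $D$ is also $E$-free modulo $h_EN$. The numbers in $[0,(h_EN)^j)$ whose $j$ digits in base $h_EN$ all lie in $D$ form an $E$-free set, as one sees from the lowest position at which the entries of a solution differ. Thus $r_E((h_EN)^j)\geq r_E(N)^j$, and since $r_E$ is nondecreasing,
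\[
\liminf_{X\to\infty}\frac{\log r_E(X)}{\log X}\geq\sup_{N\geq2}\frac{\log r_E(N)}{\log(h_EN)}.
\]
If $(ii)$ fails, then the right side equals $1$, and so $r_E(X)=X^{1-o(1)}$. Lemma \ref{lem:cover} then gives colorings of $\Z/N\Z$ with $N^{o(1)}$ colors and $E$-free classes. By Theorem \ref{thm:coding} and Lemma \ref{lem:free} there is an $E$-free SIM set, so $(i)$ fails.
\end{proof}

Moreira, Richter and Robertson \cite{MRR} proved that every set of positive upper Banach density contains the sum of two infinite sets. The analogous question for supra-SIM sets is \cite[Question 4.8]{GL}.

\begin{question}
Does every supra-SIM set contain $B+C$ for some infinite $B,C\seq\N$?
\end{question}

For sets of positive density this conclusion also follows from the theorem of \cite{KMRR}, by splitting the set $B$ found there into two infinite parts. Theorem \ref{thm:Roth}$(c)$ shows that this route is not available for SIM sets. We do not know the answer to the question.

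\end{document}
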